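\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\B}{\mathbb B}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\e}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[Time regularity of Monge-Amp\`ere flows]{Optimal time regularity for pluripotential complex Monge-Amp\`ere flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guedj, Lu and Zeriahi solved the Cauchy-Dirichlet problem for degenerate complex Monge-Amp\`ere flows and showed that the solution is semi-concave in time. Under the same assumptions, we prove that its second time derivative and the logarithmic time derivative of its complex Hessian are locally square integrable for the measure in the equation.

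If the second order assumptions on the data are dropped, the envelope of subsolutions is still a solution, and its time derivative has half a derivative in $L^2$ in the sense of Nikol'skii. In dimension at least two neither estimate can be improved, even for a constant density on the ball.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a variety with log terminal singularities, the K\"ahler-Ricci flow leads to parabolic complex Monge-Amp\`ere equations whose densities have zeros and poles. The viscosity theory of \cite{EGZ15} needs continuous data. To treat $L^p$ densities, Guedj, Lu and Zeriahi \cite{GLZ21} built a parabolic version of the theory of Bedford and Taylor \cite{BT76,BT82} for the equation
\begin{equation}\tag{CMAF}\label{CMAF}
dt\wedge(dd^cu)^n=e^{\partial_tu+F(t,z,u)}g(z)\,dt\wedge dV
\end{equation}
in $\Omega_T=\,]0,T[\,\times\Omega$, where $\Omega\Subset\C^n$ is strictly pseudoconvex. The unknown is a bounded \emph{parabolic potential}: it is plurisubharmonic (psh) in $z$, and locally Lipschitz in $t$ uniformly in $z$. Its values $h$ are prescribed on $\partial_0\Omega_T=([0,T[\,\times\partial\Omega)\cup(\{0\}\times\Omega)$. The standing assumptions on the data are listed at the end of this introduction.

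Let $U$ be the upper envelope of all subsolutions. The main theorem of \cite{GLZ21} assumes that $F$ is semi-convex and that, for every $S<T$,
\begin{equation}\tag{\dag}\label{dag}
t|\partial_th|\le C(S),\qquad t^2\partial_t^2h\le C(S)\qquad\text{on }]0,S]\times\partial\Omega .
\end{equation}
It asserts that $U$ is a solution, continuous in space and semi-concave in time, and that no other solution is semi-concave. Kang \cite{Kan25a,Kan25b} has since replaced $g\,dV$ by measures dominated by the Monge-Amp\`ere measure of a bounded psh function, and Sun \cite{Sun26} has treated complex Hessian flows. These extensions keep \eqref{dag} and do not improve on semi-concavity.

Semi-concavity only says that $\partial_t^2U$ is a measure bounded from above. It allows $\partial_tU$ to jump across a hypersurface $t=\tau(z)$, and it does not describe how the metrics $dd^cU_t$ vary. The aim of this article is to find the exact interior regularity of $U$ in time, with and without \eqref{dag}.

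\smallskip

Let $H(t,z)=H_t(z)$ be the density of the absolutely continuous part of the complex Hessian of $U_t$. It is a positive definite matrix almost everywhere (Lemma \ref{lem:ac}).

\begin{thmA}
Assume that $h$ is semi-concave in time and that $F$ is semi-convex, as is the case in \cite{GLZ21}. Then $U$ is a semi-concave solution with the following properties.
\begin{enumerate}
\item For almost every $z$, the function $U(\cdot,z)$ lies in $W^{2,2}_{\loc}(]0,T[)$, and $H(\cdot,z)$ agrees almost everywhere with a $W^{1,2}_{\loc}$ path of positive definite matrices.
\item For every compact set $K\subset\Omega_T$,
\[
\int_K\Big(|\partial_t^2U|^2+\|H^{-1/2}(\partial_tH)H^{-1/2}\|^2\Big)g\,dt\,dV<+\infty .
\]
Moreover $\nabla_z\partial_tU\in L^2_{\loc}(\Omega_T,dt\,dV)$.
\item For every $t\in\,]0,T[$ we have $(dd^cU_t)^n=e^{\partial_tU_t+F(t,\cdot,U_t)}g\,dV$.
\end{enumerate}
\end{thmA}

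In particular $U$ is $\mathcal C^{1,1/2}_{\loc}$ in time at almost every point of $\Omega$. If everything is smooth and $F=0$, then $-\partial_t\,dd^cU$ is the twisted Ricci form $\mathrm{Ric}(dd^cU)+dd^c\log g$. Thus (2) is a space-time $L^2$ bound on this curvature which involves no derivative of $g$.

\smallskip

We next remove \eqref{dag} and the semi-convexity of $F$. The only remaining condition on the time derivatives of $h$ is the local Lipschitz bound in $]0,T[$, which the boundary values of every parabolic potential satisfy. For positive definite matrices $A,B$ we set $\dist(A,B)^2=\sum_i(\log\lambda_i)^2$, where the $\lambda_i$ are the eigenvalues of $A^{-1}B$.

\begin{thmB}
For all data $(h,g,F)$ the envelope $U$ is a solution, and it is continuous on $]0,T[\,\times\bar\Omega$. For every compact set $K\subset\Omega_T$ and all small $s>0$,
\[
\int_K\Big(|\partial_tU_{t+s}-\partial_tU_t|^2+\dist(H_t,H_{t+s})^2\Big)g\,dt\,dV\le C_K\,s .
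\]
\end{thmB}

Theorems A and B are proved in Section \ref{sec:envelope}. One would like $U$ to be $\mathcal C^{1,1}$, or at least $\mathcal C^1$, in time. Both fail. In fact the above estimates cannot be improved by any factor, however slowly it grows.

\begin{thmC}
Let $n\ge2$, let $\Omega=\B$ be the unit ball, $T=10$, $g\equiv1$ and $F\equiv0$.
\begin{enumerate}
\item Let $\Theta\ge0$ be a continuous function with $\Theta(x)/x^2\to+\infty$ as $x\to+\infty$. There is a continuous $h$, affine in $t$ on the lateral boundary, such that $\Theta(|\partial_t^2U|)\notin L^1_{\loc}(\Omega_T)$.
\item Let $\e(s)>0$ tend to $0$ with $s$. There are a continuous $h$, uniformly Lipschitz in $t$, and a compact set $K\subset\Omega_T$ such that
\[
\limsup_{s\to0^+}\frac1{s\,\e(s)}\int_K|\partial_tU_{t+s}-\partial_tU_t|^2\,dt\,dV=+\infty .
\]
\item There is a continuous $h$, affine in $t$ on the lateral boundary, such that $U(t,0)=-|t-1|$.
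\end{enumerate}
\end{thmC}

The examples are given in Section \ref{sec:sharp}. Their boundary data are not smooth in space, and we do not know whether the exponent $2$ improves for smooth $h$. We do not discuss uniqueness beyond the result of \cite{GLZ21}.

\smallskip

The heart of the article is Theorem \ref{thm:local}, a local estimate in which $g\,dV$ may be any measure. It therefore also covers semi-concave solutions in the setting of \cite{Kan25a,Kan25b}. By the mixed Monge-Amp\`ere inequality, the negative of a second difference of $u$ in time is a supersolution of the linearized equation. We test this supersolution against an approximation of $e^{-\partial_tu}$, which turns the moving volume form $(dd^cu_t)^n$ into an essentially fixed measure.

This is a weak form of two devices from the smooth theory: integrating the evolution equation of the scalar curvature (see \cite{SW13} for that equation), and Perelman's use of a fixed measure \cite{Per02}. The rescaling of time in Section \ref{sec:envelope} is taken from \cite{GLZ21}. Our barriers belong to the family of Pogorelov type examples studied in \cite{Blo99,He12,WW24}, and the idea of spreading the degeneracy over many parallel discs is borrowed from Mooney's real examples \cite{Moo15}.

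\bigskip
\centerline{\it Notations and assumptions on the data}
\medskip

We write $dd^c=i\partial\bar\partial$, $\beta=dd^c|z|^2$ and $dV=\beta^n$. A dot denotes $\partial_t$. The domain $\Omega$ is bounded, smooth and strictly pseudoconvex, and $T<+\infty$. We assume throughout that:
\begin{itemize}
\item $g\in L^p(\Omega)$ for some $p>1$, and $g>0$ almost everywhere;
\item $F$ is continuous on $[0,T[\,\times\Omega\times\R$ and non-decreasing in the last variable $r$; for every compact interval $J$ and every $S<T$, it is bounded on $[0,T[\,\times\Omega\times J$ and Lipschitz in $(t,r)\in[0,S]\times J$, uniformly in $z$;
\item $h$ is bounded; on $[0,T[\,\times\partial\Omega$ it is continuous, and locally Lipschitz in $t\in\,]0,T[$ uniformly in space;
\item $h_0=h(0,\cdot)$ is psh in $\Omega$ and tends to $h(0,\zeta)$ at every $\zeta\in\partial\Omega$.
\end{itemize}
We call $F$ \emph{semi-convex} if, for all such $S,J$, there is $C$ such that $F+C(t^2+r^2)$ is convex in $(t,r)\in[0,S]\times J$ for every $z$. A function $a$ is \emph{semi-concave} if, on each compact subinterval of the open time interval, $a-Ct^2$ is concave in $t$ for some $C$ independent of the space variable.

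A \emph{subsolution} for $(h,F)$ is a bounded parabolic potential which satisfies \eqref{CMAF} with $\ge$ and whose upper limit is at most $h$ at each point of $\partial_0\Omega_T$. A \emph{solution} satisfies \eqref{CMAF}, tends to $h$ on $[0,T[\,\times\partial\Omega$, and tends to $h_0$ in $L^1(\Omega)$ as $t\to0$. By Fubini's theorem, \eqref{CMAF} holds if and only if it holds on almost every time slice.

Time differences are denoted by
\[
D_sa(t)=a(t+s)-a(t),\qquad \delta_sa=D_sa+D_{-s}a .
\]
We have $\int a\,\delta_sb\,dt=-\int D_sa\,D_sb\,dt$ when $a$ has compact support.

\section{Preliminaries}

\subsection{Semi-concave solutions}

We use the results of \cite{GLZ21} in the following form.

\begin{theorem}[\cite{GLZ21}]\label{thm:GLZ}
Assume that $F$ is semi-convex and that $h$ satisfies \eqref{dag}. Then the envelope $U$ is a subsolution and a solution. It is continuous on $]0,T[\,\times\bar\Omega$, it is semi-concave, and it is the only semi-concave solution. Its sup norm is bounded in terms of $\Omega$, $g$, $M_h=\sup|h|$ and $\sup F(\cdot,\cdot,M_h)$.
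\end{theorem}

Two observations will be used repeatedly.

\smallskip
\noindent(a) Let $U$ be as in Theorem \ref{thm:GLZ} and let $0\le t_1<t_2<T$. On $]t_1,t_2[\,\times\Omega$, the function $U$ is a semi-concave solution for its own boundary values. These satisfy \eqref{dag} once the origin of time is moved to $t_1$. By uniqueness, $U$ dominates every subsolution on this cylinder that has smaller boundary values.

\smallskip
\noindent(b) Let $u$ be a subsolution for $(h,F)$. If $h\le h'+\e$, and $F'\le F+\e$ for $|r|\le\sup|u|$, then $u-\e(1+t)$ is a subsolution for $(h',F')$, because $F'$ is non-decreasing in $r$.

\subsection{Elliptic tools}

Let $G\subset\C^n$ be open. The mixed Monge-Amp\`ere inequality \cite{Kol03,Din09} states the following. If $\mu$ does not charge pluripolar sets and $u,u'$ are bounded psh functions with $(dd^cu)^n=e^{\ell}\mu$ and $(dd^cu')^n=e^{\ell'}\mu$, where $\ell,\ell'$ are bounded, then
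\begin{equation}\label{eq:mixed}
dd^cu'\wedge(dd^cu)^{n-1}\ge e^{(\ell'-\ell)/n}(dd^cu)^n .
\end{equation}

\begin{lemma}\label{lem:test}
Let $u$ be a bounded psh function in $G$ and $R=(dd^cu)^{n-1}$. Let $v$ and $\Phi\ge0$ be differences of bounded psh functions. Let $\theta,\eta\in\mathcal C_c^\infty(G)$ be non-negative, with $\eta=1$ on the support of $\theta$. Then
\[
\int\theta^2e^v\,dd^c\Phi\wedge R\ \ge\ \int\theta^2e^v\,\Phi\,dd^cv\wedge R-C\int\eta\,e^v\,\Phi\,\beta\wedge R,
\]
where $C$ only depends on $n$ and on the $\mathcal C^2$ norm of $\theta$.
\end{lemma}

\begin{proof}
If $v$ and $\Phi$ are smooth, set $\gamma=\theta\,\partial v+2\,\partial\theta$. Then
\[
e^{-v}dd^c(\theta^2e^v)=\theta^2dd^cv+i\gamma\wedge\bar\gamma+2\theta\,dd^c\theta-2i\,\partial\theta\wedge\bar\partial\theta\ \ge\ \theta^2dd^cv-C\eta\beta,
\]
and the result follows from Stokes' theorem.

In general we regularize $v$ and $\Phi$ by convolution. This preserves $\Phi\ge0$. The regularized psh functions decrease and are uniformly bounded, so they converge in capacity. Each of the three integrals then converges, by \cite[Theorem 4.26]{GZ17}.
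\end{proof}

For a psh function $u$, let $H_u$ be the density of the absolutely continuous part of the matrix of measures $(u_{j\bar k})$. It is the almost everywhere limit of the complex Hessians of the regularizations of $u$. In particular it is jointly measurable when $u$ depends measurably on $t$. The next lemma is essentially known (compare \cite[Section 5]{BT76}).

\begin{lemma}\label{lem:ac}
Let $u,u'$ be bounded psh functions. The absolutely continuous part of $(dd^cu)^n$ is $\det H_u\,dV$. Where $\det H_u>0$, the absolutely continuous part of $n\,dd^cu'\wedge(dd^cu)^{n-1}$ is $\tr(H_u^{-1}H_{u'})\det H_u\,dV$.
\end{lemma}

\begin{proof}
Let $f\ge0$ be locally integrable. By \cite[Main theorem]{GLZ19}, we have $(dd^cu)^n\ge f\,dV$ if and only if $\frac1n\sum a_{jk}u_{j\bar k}\ge f^{1/n}$ in the sense of distributions for all positive definite matrices $(a_{jk})$ of determinant one. The left hand side is a positive measure, so only its absolutely continuous part matters. Using a countable dense set of matrices, we see that the condition is equivalent to $\det H_u\ge f$ almost everywhere.

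We apply this with $f$ equal to the density of $(dd^cu)^n$, and then with $f=\min(\det H_u,k)$, $k\to\infty$. This gives the first assertion. The second follows by applying the first to $u+\lambda u'$, $\lambda>0$, and comparing the coefficients of $\lambda$.
\end{proof}

\section{Interior estimates in the time variable}\label{sec:local}

This section uses no boundary condition. Let $Q=I\times G$, where $I$ is an open interval and $G\subset\C^n$ is open. Let $\mu$ be a positive Radon measure on $G$ and $\nu=dt\otimes\mu$. We consider Borel functions $u,f$ on $Q$ such that each $u_t$ is psh and, for some $L\ge1$,
\begin{equation}\label{eq:lip}
|u|,\ |f|\le L,\qquad |D_su|,\ |D_sf|\le L|s| .
\end{equation}
We set $\omega_t=dd^cu_t$ and $\ell=\dot u+f$, and we assume that
\begin{equation}\label{eq:flow}
\omega_t^n=e^{\ell_t}\mu\qquad\text{for almost every }t .
\end{equation}
In particular $\mu$ does not charge pluripolar sets, and it is comparable to $\omega_t^n$ for these $t$.

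We will also use the following condition, for some $L'\ge1$:
\begin{equation}\label{eq:sc}
\delta_su\le L's^2,\qquad \delta_sf\ge-L'(s^2+|\delta_su|).
\end{equation}
It holds locally in time if $u$ is semi-concave and $f=F(t,z,u)$ with $F$ semi-convex. Indeed, put $\bar u=u_t+\frac12\delta_su_t$ and omit $z$. Then $\delta_sf$ is the sum of
\[
F(t+s,u_{t+s})+F(t-s,u_{t-s})-2F(t,\bar u)\ge-Cs^2
\]
and of $2F(t,\bar u)-2F(t,u_t)\ge-C|\delta_su|$.

\subsection{The defect measure}

For fixed $s$ and almost every $t$, we define a measure $\Sigma_{s,t}$ on $G$ by
\begin{equation}\label{eq:defect}
n\,dd^c(D_su_t)\wedge\omega_t^{n-1}=(D_s\ell_t)\,\omega_t^n+\Sigma_{s,t},
\end{equation}
and we let $\Sigma_s=dt\wedge\Sigma_{s,t}$. Since $|\ell|\le2L$, inequality \eqref{eq:mixed} gives
\[
\Sigma_{s,t}\ge\big(ne^{D_s\ell/n}-n-D_s\ell\big)\,\omega_t^n\ge c\,(D_s\ell)^2\mu,\qquad c=c(n,L)>0 .
\]
Hence $\Sigma_s$ is a positive measure. By the Chern-Levine-Nirenberg inequalities, $\nu(K)$ is bounded in terms of $n,L,K,Q$ for every compact $K\subset Q$. Therefore
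\begin{equation}\label{eq:scalar}
\int_K|D_s\dot u|^2\,d\nu\le C\big(\Sigma_s(K)+s^2\big).
\end{equation}

\begin{theorem}\label{thm:local}
Assume \eqref{eq:lip}, \eqref{eq:flow} and \eqref{eq:sc}, and let $K\subset Q$ be compact. For $0<s<s_0(K,Q)$ we have
\[
\Sigma_s(K)\le C's^2\qquad\text{and}\qquad\Sigma_s(K)\le Cs .
\]
Here $C'$ depends on $n,L,L',K,Q$, while $C$ only depends on $n,L,K,Q$.
\end{theorem}

That $C$ does not depend on $L'$ is what will give Theorem B.

\subsection{Averages of second differences}

A second difference in time is in general only $O(s)$ pointwise. The next lemma shows that an upper bound on it controls its averages, even against measures that move with $t$.

\begin{lemma}\label{lem:average}
Assume \eqref{eq:lip}. Let $0\le\eta\in\mathcal C_c^\infty(Q)$ and let $s>0$ be small. Let $\kappa\ge s^2$ be a constant such that $\Phi:=\kappa-\delta_su\ge0$. Then, for $0\le k\le n$,
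\[
\int\eta\,\Phi\,dt\wedge\omega_t^k\wedge\beta^{n-k}\le C\kappa,
\qquad
\int\eta\,|\nabla_zD_su|^2\,dt\,dV\le C\kappa,
\]
where $C$ only depends on $n,L,\eta,Q$.
\end{lemma}

\begin{proof}
Set $a=D_su$ and $R_t=\omega_t^k\wedge\beta^{n-k}$. Then $D_sR_t=dd^ca_t\wedge S_t$, where
\[
S_t=\beta^{n-k}\wedge\sum_{j=0}^{k-1}\omega_t^j\wedge\omega_{t+s}^{k-1-j}
\]
is a closed positive current. Summation by parts in $t$ gives
\[
-\int\eta\,\delta_su\;dt\wedge R_t=\int a\,D_s\eta\;dt\wedge R_{t+s}+\int\eta\,a\;dt\wedge dd^ca\wedge S_t .
\]
Since $a\,dd^ca=\frac12dd^c(a^2)-i\partial a\wedge\bar\partial a$, we obtain
\begin{multline*}
\int\eta\,\Phi\,dt\wedge R_t+\int\eta\,dt\wedge i\partial a\wedge\bar\partial a\wedge S_t\\
=\kappa\int\eta\,dt\wedge R_t+\int a\,D_s\eta\;dt\wedge R_{t+s}+\frac12\int a^2\,dt\wedge dd^c\eta\wedge S_t .
\end{multline*}
Now $|a|\le Ls$ and $|D_s\eta|\le Cs$. By the Chern-Levine-Nirenberg inequalities, the right hand side is at most $C(\kappa+s^2)$. Both terms on the left are non-negative, and $S_t=\beta^{n-1}$ when $k=1$. The two estimates follow.
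\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}

Fix non-negative $\theta,\eta\in\mathcal C_c^\infty(Q)$ with $\theta=1$ on $K$ and $\eta=1$ on the support of $\theta$. Let $s\le1$ be small. We consider the two choices
\[
(\kappa,A)=(L's^2,L')\qquad\text{and}\qquad(\kappa,A)=(2Ls,1).
\]
In both cases $\kappa\ge s^2$ and $\Phi=\kappa-\delta_su\ge0$. Since $|\delta_su|\le\Phi+\kappa$, we also have $-\delta_sf\le A(\Phi+2\kappa)$. In Step 1 the constants only depend on $n,L,A,Q$ and the cut-off functions.

\smallskip
\noindent{\it Step 1. The basic inequality.}
Add the identities \eqref{eq:defect} for $s$ and $-s$, and use $\Sigma_{-s,t}\ge0$ and $\delta_s\dot u=-\dot\Phi$. For almost every $t$ this gives
\begin{equation}\label{eq:super}
n\,dd^c\Phi\wedge\omega_t^{n-1}+\Sigma_{s,t}\le\big(\dot\Phi+A(\Phi+2\kappa)\big)\,\omega_t^n .
\end{equation}

For small $\e>0$ set $v=v^\e=(u_{t-\e}-u_t)/\e$. Then $|v|\le L$, and $v^\e\to-\dot u$ $\nu$-almost everywhere as $\e\to0$. Identity \eqref{eq:defect}, with $-\e$ in place of $s$, yields
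\begin{equation}\label{eq:sub}
n\,dd^cv\wedge\omega_t^{n-1}\ge(\dot v-L)\,\omega_t^n .
\end{equation}

We apply Lemma \ref{lem:test} on each slice, insert \eqref{eq:super} and \eqref{eq:sub}, and integrate in $t$. The error terms are bounded by multiples of
\[
\int\eta\,(\Phi+\kappa)\,dt\wedge\omega_t^n\qquad\text{and}\qquad\int\eta\,\Phi\,dt\wedge\beta\wedge\omega_t^{n-1},
\]
which are $O(\kappa)$ by Lemma \ref{lem:average}. Writing $\xi=\theta^2e^f$, we get
\[
e^{-L}\int\theta^2\,d\Sigma_s+\int\xi\,\Phi\,\dot v\,e^{v+\dot u}\,d\nu\le\int\xi\,\dot\Phi\,e^{v+\dot u}\,d\nu+C\kappa .
\]

We now keep $s$ fixed and let $\e\to0$. By dominated convergence, the integral on the right tends to
\[
\int\xi\,\dot\Phi\,d\nu=-\int\dot\xi\,\Phi\,d\nu\le C\int\eta\,\Phi\,d\nu\le C\kappa .
\]
The integration by parts is legitimate because $\mu$ does not depend on $t$. We have proved that
\begin{equation}\label{eq:basic}
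e^{-L}\,\Sigma_s(K)+\limsup_{\e\to0}I_\e\le C\kappa,\qquad I_\e:=\int\xi\,\Phi\,\dot v^\e\,e^{v^\e+\dot u}\,d\nu .
\end{equation}

\smallskip
\noindent{\it Step 2. The first estimate.}
Take $\kappa=L's^2$. By \eqref{eq:sc}, the function $u-L't^2/2$ is concave in $t$, so $\dot v^\e\ge-L'$. Hence $I_\e\ge-C'\int\eta\,\Phi\,d\nu\ge-C'\kappa$, and \eqref{eq:basic} gives $\Sigma_s(K)\le C's^2$.

This holds for every compact set. By \eqref{eq:scalar}, the difference quotients $D_s\dot u/s$ are therefore bounded in $L^2_{\loc}(\nu)$. By Fatou's lemma,
\begin{equation}\label{eq:W22}
u(\cdot,z)\in W^{2,2}_{\loc}(I)\ \text{ for $\mu$-almost every }z,\qquad\ddot u\in L^2_{\loc}(Q,\nu).
\end{equation}

\smallskip
\noindent{\it Step 3. The second estimate.}
Take $\kappa=2Ls$, so that $0\le\Phi\le4Ls$ and the constant in \eqref{eq:basic} does not depend on $L'$. We only use \eqref{eq:W22} qualitatively. It shows that $\dot v^\e\to-\ddot u$ in $L^2_{\loc}(\nu)$, while $e^{v^\e+\dot u}\to1$ boundedly. Hence
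\[
\lim_{\e\to0}I_\e=-\int\xi\,\Phi\,\ddot u\,d\nu=\int\dot\xi\,\Phi\,\dot u\,d\nu-\int\xi\,\dot u\;\delta_s\dot u\,d\nu .
\]
The first integral on the right is $O(s)$. Summation by parts turns the last term into
\[
\int D_s(\xi\dot u)\,D_s\dot u\,d\nu=\int\xi\,(D_s\dot u)^2\,d\nu+\int\dot u_{t+s}\,D_s\xi\,D_s\dot u\,d\nu\ge-Cs .
\]
Thus \eqref{eq:basic} gives $\Sigma_s(K)\le Cs$, with $C$ independent of $L'$. \qed

\subsection{The complex Hessian}

In this subsection $\mu=g\,dV$ with $g>0$ almost everywhere, and $H_t=H_{u_t}$.

\begin{lemma}\label{lem:hessian}
Assume \eqref{eq:lip} and \eqref{eq:flow}. Then
\[
\int_K\dist(H_t,H_{t+s})^2\,d\nu\le C(n,L)\,\Sigma_s(K).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:ac}, $\det H=e^\ell g>0$ almost everywhere. Let $e^{x_1},\dots,e^{x_n}$ be the eigenvalues of $H_t^{-1}H_{t+s}$. Then $\sum x_i=D_s\ell$, so $|\sum x_i|\le4L$. By Lemma \ref{lem:ac} again, the absolutely continuous part of the positive measure $\Sigma_{s,t}$ is
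\[
\sum_i(e^{x_i}-1-x_i)\;e^{\ell_t}\mu .
\]
Let $X=\max|x_i|$. If $X\le8L$, the sum is at least $c(L)X^2$. If $X>8L$, the bound on $\sum x_i$ forces some $x_i\ge X/(2n)$, and the sum is at least $X^2/(8n^2)$. The lemma follows.
\end{proof}

\begin{cor}\label{cor:local}
Assume \eqref{eq:lip}, \eqref{eq:flow} and \eqref{eq:sc}. Then $u$ and $H$ satisfy in $Q$ the conclusions \emph{(1)}, \emph{(2)} and \emph{(3)} of Theorem A, with $f$ in place of $F(t,z,u)$.
\end{cor}

\begin{proof}
The assertions on $\ddot u$ are \eqref{eq:W22}. Lemma \ref{lem:average} with $\kappa=L's^2$ shows that $\nabla_z(D_su/s)$ is bounded in $L^2_{\loc}(dt\,dV)$. Hence $\nabla_z\dot u\in L^2_{\loc}(dt\,dV)$.

By \eqref{eq:W22}, $\dot u(\cdot,z)$ is continuous for $\mu$-almost every $z$. So $t\mapsto e^{\ell_t}\mu$ is weakly continuous, by dominated convergence. The map $t\mapsto\omega_t^n$ is also weakly continuous. Thus \eqref{eq:flow} holds for every $t$.

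We turn to $H$. Fix a compact interval $J\subset I$ and set
\[
M(z)=\liminf_{k\to\infty}k^2\int_J\dist\big(H(t,z),H(t+1/k,z)\big)^2\,dt .
\]
Theorem \ref{thm:local}, Lemma \ref{lem:hessian} and Fatou's lemma give $M\in L^1_{\loc}(\mu)$. For almost every $z$ we therefore have three properties: $M(z)<+\infty$; $\tr H(\cdot,z)$ is locally integrable; and $\det H(\cdot,z)$ lies between two positive constants almost everywhere.

Fix such a $z$. The function $\log\tr$ is $1$-Lipschitz for $\dist$. Hence $\log\tr H(\cdot,z)$ is in $W^{1,2}_{\loc}$ in the interior of $J$, and so it is locally bounded there. It follows that $H(\cdot,z)$ stays locally in a compact set of positive definite matrices, where $\dist$ is comparable to the euclidean distance. Thus $H(\cdot,z)$ is in $W^{1,2}_{\loc}$ in the interior of $J$.

Finally, $\dist(H_t,H_{t+s})/s$ tends to the Hilbert-Schmidt norm $\|H^{-1/2}\dot HH^{-1/2}\|$ at each point of differentiability. By Fatou's lemma,
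\[
\int_J\|H^{-1/2}\dot HH^{-1/2}\|^2\,dt\le M(z).
\]
We conclude by integrating against $\mu$.
\end{proof}

\section{Time regularity of the envelope}\label{sec:envelope}

\subsection{Proof of Theorem B}

We regularize the data in time and pass to the limit with the second estimate of Theorem \ref{thm:local}. We take $\mu=g\,dV$.

\smallskip
\noindent{\it Step 1. Approximation.}
Let $\chi_j\ge0$ be a smooth function of integral one supported in $]0,1/j[$. For $0\le t\le T_j:=T-2/j$ and $\zeta\in\partial\Omega$, set
\begin{align*}
h^j(t,\zeta)&=h(0,\zeta)+\int\big(h(t+\tau,\zeta)-h(\tau,\zeta)\big)\chi_j(\tau)\,d\tau,\qquad h^j_0=h_0,\\
F^j(t,z,r)&=\iint F(t+\tau,z,r+\tau')\,\chi_j(\tau)\chi_j(\tau')\,d\tau\,d\tau' .
\end{align*}
These data satisfy the hypotheses of Theorem \ref{thm:GLZ} on $\Omega_{T_j}$. Their solutions $U^j$ are bounded independently of $j$.

For each $S<T$, we have $h^j\to h$ uniformly on $\partial_0\Omega_S$, and $F^j\to F$ uniformly for $t\le S$ and bounded $r$. By (a) and (b), the sequence $(U^j)$ is Cauchy for the sup norm on $\Omega_S$. Its limit $W$ is bounded, psh in $z$, and continuous on $]0,T[\,\times\bar\Omega$. It inherits the boundary conditions required of a solution and of a subsolution for $h$.

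By (a) and (b) again, every subsolution $u$ for $(h,F)$ satisfies $u\le U^j+o(1)$ on $\Omega_S$. Hence $U\le W$.

\smallskip
\noindent{\it Step 2. Uniform Lipschitz bounds.}
We use the rescaling argument of \cite{GLZ21}, centred at a positive time. Fix $0<t_1<t_2<T$. Near $[t_1,t_2]$, the Lipschitz constants of $h^j$ and $F^j$ are bounded independently of $j$. For $\lambda$ close to $1$, put $t_\lambda=t_1+\lambda(t-t_1)$ and
\[
w(t,z)=\lambda^{-1}U^j(t_\lambda,z)-C|\lambda-1|(1+t),\qquad t_1\le t\le t_2 .
\]
For almost every $t$,
\[
(dd^cw_t)^n=\exp\Big(\dot w+C|\lambda-1|-n\log\lambda+F^j\big(t_\lambda,z,U^j(t_\lambda,z)\big)\Big)\,g\,dV .
\]
Since $F^j$ is Lipschitz and non-decreasing in $r$, the last term in the exponent is at least $F^j(t,z,w)-C_1|\lambda-1|$, with $C_1$ independent of $C$ and $j$.

Choose $C$ large, independently of $j$. Then $w$ is a subsolution on $]t_1,t_2[\,\times\Omega$, and it lies below $U^j$ on the parabolic boundary of this cylinder. By (a), $w\le U^j$. Letting $\lambda\to1$ from both sides gives $(t-t_1)|\dot U^j|\le C_2$, with $C_2$ independent of $j$. In particular $W$ is a parabolic potential.

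\smallskip
\noindent{\it Step 3. Passage to the limit.}
Let $I\Subset\,]0,T[$ and $f^j=F^j(t,z,U^j)$. On $I\times\Omega$, the pair $(U^j,f^j)$ satisfies \eqref{eq:lip} with $L$ independent of $j$. It also satisfies \eqref{eq:flow}, and \eqref{eq:sc} with some $L'_j$. Let $\Sigma_s^j$ be its defect measure. By Theorem \ref{thm:local} and \eqref{eq:scalar}, for each compact $K\subset\Omega_T$,
\begin{equation}\label{eq:unif}
\Sigma^j_s(K)\le C_Ks,\qquad\int_K|D_s\dot U^j|^2\,d\nu\le C_Ks,
\end{equation}
uniformly in $j$. Averaging the second bound over $]0,s[$ gives
\[
\|\dot U^j-s^{-1}D_sU^j\|_{L^2(K,\nu)}\le\sqrt{C_Ks}.
\]
For fixed $s$, the functions $s^{-1}D_sU^j$ converge uniformly on $K$ to $s^{-1}D_sW$. Moreover $s^{-1}D_sW\to\dot W$ in $L^2(K,\nu)$ as $s\to0$. Therefore $\dot U^j\to\dot W$ in $L^2_{\loc}(\nu)$.

As the $\dot U^j$ are locally uniformly bounded, the right hand side of \eqref{CMAF} passes to the limit. So does the left hand side, because mixed Monge-Amp\`ere measures are continuous under uniform convergence. Hence $W$ is a solution and a subsolution, and $W=U$.

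For the same reasons, $\Sigma^j_s$ converges weakly to the defect measure $\Sigma_s$ of $U$. Applying \eqref{eq:unif} to a compact neighborhood of $K$, we get $\Sigma_s(K)\le Cs$. The estimate of Theorem B now follows from \eqref{eq:scalar} and Lemma \ref{lem:hessian}, neither of which uses \eqref{eq:sc}. \qed

\subsection{Proof of Theorem A}

By Theorem B, $U$ is a solution. Fix $0<t_1<t_2<T$. The boundary values of $U$ on $]t_1,t_2[\,\times\Omega$ satisfy \eqref{dag}, with the origin of time at $t_1$. Let $W'$ be the corresponding solution given by Theorem \ref{thm:GLZ}.

By (a) and (b), $U^j\to W'$ uniformly on this cylinder. Hence $U=W'$ there, and $U$ is semi-concave. The pair $(U,F(t,z,U))$ thus satisfies \eqref{eq:lip}, \eqref{eq:flow} and \eqref{eq:sc} locally in time, and Corollary \ref{cor:local} applies. \qed

\section{Optimality}\label{sec:sharp}

In this section $n\ge2$, $\Omega=\B$, $T=10$, $g\equiv1$ and $F\equiv0$. We write $z=(z_1,z_2,z'')$ and $K=[1/2,8]\times\{|z|\le1/2\}$.

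\subsection{Construction of barriers}

If a subsolution with the right lateral values is almost constant along an analytic disc, then on this disc $U$ must follow the boundary values with almost no delay. We arrange that the discs on which the oscillation is at most $s$ fill a volume of order $s$.

\begin{lemma}\label{lem:barrier}
Let $(N_k)_{k\ge2}$ be any sequence of integers $\ge2$. Set $\rho_k=8^{-k}$ and $s_k=\rho_ke^{-2N_k}/N_k$. There exist a continuous function $\psi$ on $\bar\B$ and open sets $E_k\subset\{4\rho_k<|z_2|<12\rho_k\}\subset\C$ such that:
\begin{itemize}
\item $\psi$ is psh in $\B$ and $(dd^c\psi)^n\ge4\,dV$;
\item the area of $E_k$ is at least $\rho_ks_k/2$;
\item for $z_2\in E_k$, the oscillation of $z_1\mapsto\psi(z_1,z_2,z'')$ is at most $s_k$.
\end{itemize}
\end{lemma}

\begin{proof}
It suffices to construct $\psi$ on the closed unit bidisc of $\C^2$, and then to add $|z''|^2$.

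\smallskip
\noindent{\it Step 1. A model.}
Fix $N\ge2$. Set $r=e^{-N}$, $\sigma=r^2/N$, $P(\zeta)=\zeta^N-1$ and
\[
x=\frac1N\log^+\frac{|P|}r,\qquad y=\frac1N\log\Big(1+\frac{|P|^2}{r^2}\Big).
\]
On $\{|z_1|\le1,\ |\zeta|\le4\}$ consider
\[
B_N=(x^2+\sigma)(1+|z_1|^2)+A\,(y+|\zeta|^2),
\]
where $A>0$ will be an absolute constant.

Where $x>0$, the function $x$ is harmonic. There the complex Hessian of $x^2(1+|z_1|^2)$ has non-negative diagonal entries, and its determinant is $2x^2|x_\zeta|^2(1-|z_1|^2)\ge0$. This function is continuous, non-negative and zero elsewhere, so it is psh. Thus both summands of $B_N$ are psh. Keeping only their mixed product, we get
\[
(dd^cB_N)^2\ge A\,(x^2+\sigma)(1+y_{\zeta\bar\zeta})\,dV,\qquad y_{\zeta\bar\zeta}=\frac{r^2|P'|^2}{N(r^2+|P|^2)^2}.
\]

We claim that $(x^2+\sigma)(1+y_{\zeta\bar\zeta})$ is bounded below by a positive absolute constant. Note that $|P'|\ge N/2$ where $|P|\le r^{2/3}$. There are three cases.
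\begin{itemize}
\item If $|P|\ge r^{2/3}$, then $x\ge1/3$.
\item If $er\le|P|\le r^{2/3}$, then $x\ge1/N$ and $y_{\zeta\bar\zeta}\ge Ne^{2N/3}/16\ge N^2/16$.
\item If $|P|\le\min(er,r^{2/3})$, then $\sigma y_{\zeta\bar\zeta}\ge(1+e^2)^{-2}/4$.
\end{itemize}
This proves the claim. We fix $A$ so that $(dd^cB_N)^2\ge4\,dV$ for all $N$. Then $0\le B_N\le M$ for an absolute constant $M$, and we may assume $M\ge96$.

The set $E^N=\{|P|<r\}$ lies in $\{|\zeta|<2\}$. On it $x=0$, so the oscillation of $B_N$ in $z_1$ is at most $\sigma$. The map $P$ covers the disc of radius $r$ exactly $N$ times, and $|P'|\le2N$ on $E^N$. Hence the area of $E^N$ is at least $\pi r^2/(4N)\ge\sigma/2$.

\smallskip
\noindent{\it Step 2. Gluing.}
Set $\zeta_k=(z_2-8\rho_k)/\rho_k$. The discs $\Delta_k=\{|\zeta_k|<4\}$ are pairwise disjoint. We use the functions
\[
\psi_0=4|z_2|(1+|z_1|^2),\qquad b_k=\rho_k\big(B_{N_k}(z_1,\zeta_k)+M\big),\qquad p_k=\frac{2M\rho_k}{\log(3/2)}\log^+\frac{|\zeta_k|}2 .
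\]
The first is the example of \cite{Blo99,He12}. Both $\psi_0$ and $b_k$ are psh, with Monge-Amp\`ere measure at least $4\,dV$. The $p_k$ are subharmonic in $z_2$, and $\sum p_k$ converges uniformly since $p_k=O(k\rho_k)$. Define
\[
\psi=\begin{cases}
\max(\psi_0+p_k,\,b_k)+\sum_{j\ne k}p_j&\text{if }z_2\in\Delta_k,\\
\psi_0+\sum_jp_j&\text{if }z_2\notin\bigcup_k\Delta_k .
\end{cases}
\]

For $z_2\in\Delta_k$ we have $0\le\psi_0\le M\rho_k\le b_k\le2M\rho_k$. So the maximum equals $\psi_0+p_k$ where $|\zeta_k|\ge3$, and it equals $b_k$ where $|\zeta_k|\le2$. Moreover $\psi$ differs from $\psi_0+\sum p_j$ by at most $2M\rho_k$ over $\Delta_k$.

It follows that $\psi$ is continuous. It is psh off $\{z_2=0\}$, hence everywhere. The bound $(dd^c\psi)^2\ge4\,dV$ is preserved under maxima and under addition of psh functions. The sets $E_k=\{\zeta_k\in E^{N_k}\}$ have the required properties.
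\end{proof}

Suppose that the lateral boundary values have the form $h=\psi+c(t,z_2)$. The maximum principle on the discs $\{(z_2,z'')=\text{constant}\}\cap\B$ gives
\begin{equation}\label{eq:upper}
U(t,z)\le\psi(z)+c(t,z_2)+s_k\qquad\text{whenever }z_2\in E_k .
\end{equation}

\subsection{Boundary data affine in time}

Let $\psi$ be continuous on $\bar\B$ and psh in $\B$, with $(dd^c\psi)^n\ge e\,dV$. Let $b$ be continuous on $\partial\B$, with $|b|\le1$. We define $h=\psi+(t-1)b$ on the lateral boundary. We take for $h_0$ the maximal psh function with boundary values $\psi-b$, which is continuous \cite{BT76}.

These data satisfy \eqref{dag}, and $h_0\ge\psi-1$. Hence $\psi-|t-1|$ is a subsolution, and
\begin{equation}\label{eq:lower}
U\ge\psi-|t-1| .
\end{equation}

\begin{proof}[Proof of Theorem C (1)]
Let $\psi$ be given by Lemma \ref{lem:barrier}; the $N_k$ are chosen at the end. In $E_k$ choose finitely many disjoint closed discs which cover half of its area. We take them so small that $\psi$ varies by at most $s_k$ when $z_2$ moves in one of them.

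On such a disc, of radius $\varrho$, let $b=b(z_2)$ be a continuous radial function with $|b|\le1/k$. We require it to equal $1/k$, $-1/k$ and $0$ on the concentric circles of radii $\varrho/2$, $3\varrho/4$ and $\varrho$. Set $b=0$ outside all these discs. Then $b$ is continuous.

Let $E_k'$ be the union of the concentric discs of half radius. Its area is at least $\rho_ks_k/16$. Fix $z$ with $z_2\in E_k'$ and $|z_1|,|z''|\le1/4$. For each $t$, the point $z_2$ is enclosed by a circle on which $(t-1)b=-|t-1|/k$. The maximum principle in the variable $z_2$ and \eqref{eq:upper} give
\[
U(t,z)\le\psi(z)+2s_k-|t-1|/k .
\]
By \eqref{eq:lower}, $U(1,z)\ge\psi(z)$. With $s=4ks_k$ we obtain
\[
\delta_sU(1,z)\le4s_k-2s/k=-s/k .
\]

For almost every $z$, Theorem A allows us to write
\[
\delta_sU(1,z)=\int_{-s}^s(s-|\tau|)\,\ddot U(1+\tau,z)\,d\tau .
\]
Hence $\int_{1-s}^{1+s}|\ddot U|\,dt\ge1/k$. The times at which $|\ddot U|<X_k:=1/(4ks)$ contribute at most $1/(2k)$ to this integral. Setting $\lambda_k=\inf_{x\ge X_k}\Theta(x)/x^2$, we infer
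\[
\int_{1-s}^{1+s}\Theta(|\ddot U|)\,dt\ge\frac{\lambda_kX_k}{2k}=\frac{\lambda_k}{32k^3s_k}.
\]

Integrating in $z$ gives $\int_K\Theta(|\ddot U|)\,dt\,dV\ge c\,\lambda_kk^{-3}8^{-k}$ for all $k$, with $c=c(n)>0$. Since $X_k\to\infty$ as $N_k\to\infty$, we can choose $N_k$ so that $\lambda_k\ge9^k$. The integral is then infinite.
\end{proof}

\begin{proof}[Proof of Theorem C (3)]
Set $\vartheta=\frac14\log|z_1z_2|^2+|z_1|^2+|z_2|^2$ and $\psi=5e^\vartheta+|z''|^2$. This function is continuous and psh. Off $\{z_1z_2=0\}$, the determinant of its complex Hessian is
\[
25e^{2\vartheta}\big(1+|\vartheta_{z_1}|^2+|\vartheta_{z_2}|^2\big)\ge\frac{25}{16}|z_1z_2|\big(|z_1|^{-2}+|z_2|^{-2}\big)\ge\frac{25}8>e .
\]
Take $b=|z_1|^2-|z_2|^2$. The boundary values of $U_t$ are $t-1$ on the disc $\B\cap\C e_1$ and $1-t$ on the disc $\B\cap\C e_2$. The maximum principle gives $U(t,0)\le-|t-1|$. The reverse inequality is \eqref{eq:lower}.
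\end{proof}

\subsection{Lipschitz boundary data}

\begin{proof}[Proof of Theorem C (2)]
We use Lemma \ref{lem:barrier} again. Set $m_k=\lfloor1/(k^2s_k)\rfloor$ and $\tau_k=\pi/m_k$. Choose the $N_k$ so large that the $m_k$ strictly increase and $\e(\tau_k)\le9^{-k}$. Define
\[
a(t)=\sum_{k\ge2}\frac{\cos m_kt}{k^2m_k},\qquad h=\psi+a(t)\quad\text{on }\partial_0\Omega_T .
\]
Since $|\dot a|\le1$, the function $\psi+a$ is a subsolution. Together with \eqref{eq:upper}, this gives $0\le U-\psi-a\le s_k$ when $z_2\in E_k$.

Fix such a point $z$ and let $J=[1,1+2\pi]$. The coefficient of $\cos m_kt$ in $\delta_{\tau_k}a$ is $-4/(k^2m_k)$. We also have
\[
|\delta_{\tau_k}U-\delta_{\tau_k}a|\le2s_k\le\frac2{k^2m_k},\qquad\int_J|\cos m_kt|\,dt=4 .
\]
Integrating $\delta_{\tau_k}U$ against $\cos m_kt$, we obtain
\[
\int_J|\delta_{\tau_k}U|\,dt\ge\frac{4\pi-8}{k^2m_k}\ge\frac{\tau_k}{k^2}.
\]

Now $\delta_\tau U(t)=\int_{t-\tau}^tD_\tau\dot U\,dt'$, so $\int_{1/2}^8|D_{\tau_k}\dot U|\,dt\ge k^{-2}$. We apply the Cauchy-Schwarz inequality and integrate over $z_2\in E_k$ and $|z_1|,|z''|\le1/4$. Since $\tau_k\le2\pi k^2s_k$, this yields
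\[
\int_K|D_{\tau_k}\dot U|^2\,dt\,dV\ge c\,k^{-4}8^{-k}s_k\ge c'\,k^{-6}(9/8)^k\,\tau_k\,\e(\tau_k).
\]
The factor $k^{-6}(9/8)^k$ tends to infinity, which completes the proof.
\end{proof}

\end{document}
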